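# Spectral measures on $\mathbb Q_p$: the exact range of rigidity, and the impossibility of a Borel classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of arXiv:2002.07559 asserts that every spectral probability measure on $\mathbb Q_p$ is $p$-homogeneous. We show that this is false for every prime $p$: spectral measures are weakly dense among all probability measures. We then prove a sharp replacement. For a field $F\subset\mathbb R$, the asserted classification holds for all compactly supported measures with ball masses in $F$ if and only if $F$ does not contain the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$. Finally, on every non-discrete second countable locally compact abelian group, including $\mathbb Q_p$ and $\mathbb R$, the spectral measures form a complete analytic set. Hence no Borel criterion characterizes them.

## 1. Introduction

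Apart from Haar measure, all measures are Borel probability measures. Dual groups are written additively, $\chi_\xi$ is the character labelled by $\xi$, and $\widehat\mu(\xi)=\int\overline{\chi_\xi}\,d\mu$. A set $\Lambda$ is *orthogonal* for $\mu$ if $\widehat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. It is a *spectrum*, and $\mu$ is *spectral*, if $(\chi_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.

On $\mathbb Q_p$ we take $\chi_\xi(x)=e^{2\pi i\{\xi x\}}$. An *$n$-ball* is a coset of $p^n\mathbb Z_p$. Its *children* are the $p$ $(n+1)$-balls inside it. A function has *level $n$* if it is constant on every $n$-ball. The character $\chi_\xi$ has level $n$ if $|\xi|\le p^n$. Otherwise it has Haar mean zero on every $n$-ball. Put $q=p^r$, where $r=1$ for odd $p$ and $r=2$ for $p=2$.

A measure on $\mathbb Q_p$ is *homogeneous* if there is a set $I\subset\mathbb Z$, bounded below, with the following property. The mass of each $n$-ball is split equally among its children if $n\in I$, and is carried by one child if $n\notin I$. These are the translates and dilates of the measures $\nu_{\mathbb I,\mathbb J}$ of [Sh].

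### Previous results

Fan, Fan and Shi [FFS] classified the compact open spectral sets in $\mathbb Q_p$. Fan, Fan, Liao and Shi [FFLS] classified all spectral sets and proved Fuglede's conjecture in $\mathbb Q_p$. These works also show that homogeneous measures are spectral.

The strongest statement I know of for general measures is Shi's converse [Sh, Theorem 1.1]: *every spectral measure on $\mathbb Q_p$ is homogeneous*. From it, [Sh, Proposition 1.2] deduces
$$\dim_H\mu=\underline{\dim}_e\,\mu,\qquad \dim_B\Lambda=\overline{\dim}_e\,\mu \tag{1}$$
for every spectral pair. Here $\dim_H$ and $\dim_e$ denote Hausdorff and entropy dimension, and
$$\dim_B\Lambda=\limsup_{n\to\infty}\frac1n\log_p\sup_\xi\#\big(\Lambda\cap(\xi+p^{-n}\mathbb Z_p)\big)$$
is the Beurling dimension. All references to [Sh] are to the arXiv text. I know of no earlier counterexample to it.

On $\mathbb R$, the standard singular spectral measures are infinite convolutions, from the Cantor measure of Jorgensen and Pedersen [JP] to the recent Salem measures of Lai, Shi and Xie [LSX]. Dai, He and Lai [DHL] showed that certain real Cantor measures have arbitrarily sparse spectra. I know of no earlier result on the descriptive complexity of spectrality.

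### New results

Let $K\subset\mathbb C$ be the field generated by all $p$-power roots of unity. Its Galois group over $\mathbb Q$ is
$$\mathbb Z_p^\times=\Delta\times(1+q\mathbb Z_p),$$
where $\Delta$ is the finite torsion subgroup. The element $u$ acts by $\sigma_u(\chi_\xi(x))=\chi_{u\xi}(x)$. The fixed field $\mathbb Q_\infty=K^\Delta\subset\mathbb R$ is the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$. Let $F(\mu)\subset\mathbb R$ be the field generated by the $\mu$-masses of all balls.

**Theorem A (sharp rigidity).** *Let $\mu$ be a measure on $\mathbb Q_p$ with spectrum $\Lambda$. The following are equivalent.*

- *(i) $\mu$ is homogeneous.*
- *(ii) $\mu$ has compact support and $F(\mu)\not\supset\mathbb Q_\infty$.*
- *(iii) $u\Lambda$ is orthogonal for $\mu$ for all $u$ in some neighbourhood of $1$.*

*Neither hypothesis in (ii) can be dropped. There is a non-homogeneous spectral measure with support $\mathbb Z_p$ and $F(\mu)=\mathbb Q_\infty$. There is also one with support $\mathbb Q_p$ and $F(\mu)=\mathbb Q$.*

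Thus Shi's classification holds for all compactly supported measures with ball masses in a field $F$ **if and only if** $F\not\supset\mathbb Q_\infty$.

**Corollary.** *A self-similar measure on $\mathbb Q_p$, with arbitrary contraction ratios, probability weights and overlaps, is spectral if and only if it is homogeneous.*

**Theorem B (flexibility).**

1. *Let $\nu$ be any measure on $\mathbb Q_p$ and let $n\in\mathbb Z$. Suppose $|\lambda_1|\ge qp^n$ and $|\lambda_{j+1}|\ge q|\lambda_j|$ for all $j$. Then some measure $\mu$ has spectrum $\{0,\lambda_1,\lambda_2,\dots\}$ and satisfies $\mu(B)=\nu(B)$ for every $n$-ball $B$. In particular, spectral measures are weakly dense.*
2. *For all $0\le t\le s\le1$ there is a spectral measure on $\mathbb Z_p$ of Hausdorff and entropy dimension $s$ that has a spectrum of Beurling dimension $t$.*
3. *There is a spectral measure on $\mathbb Z_p$ of entropy dimension $1/2$ whose local dimension is $0$ on a set of mass $1/2$ and $1$ on a set of mass $1/2$.*

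So both identities in (1) fail in general.

**Theorem C (no Borel classification).** *Let $G$ be a non-discrete second countable locally compact abelian group. In the space $P(G)$ of probability measures with the weak topology, the spectral measures form a complete analytic set. In particular, this set is not Borel.*

Consequently, on $\mathbb Q_p$, no combination of countably many Borel conditions on ball masses, formed by countable unions and intersections, is equivalent to spectrality. Theorem C concerns measures and makes no claim about Fuglede's conjecture for sets.

### The gap in [Sh], and sources of ideas

Proposition 5.2 of [Sh] claims that if $f,g$ are distributions, $f\ge0$ and $f\cdot g$ is defined, then $\operatorname{supp}f\cap\operatorname{supp}g\subset\operatorname{supp}(f\cdot g)$. Take a Borel set $A$ such that $A$ and $A^c$ both have positive Haar measure in every ball. Then $f=1_A$ and $g=1_{A^c}$ have full support, but $f\cdot g=0$. We use no result of [Sh].

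The counting argument that ends Section 2 follows the strategy of [FFS, FFLS, Sh]. Our examples are Riesz products with adaptively chosen coefficients. The recursion in Section 3 is akin to weak greedy approximation [Te] and to the Schalkwijk–Kailath feedback scheme [SK]. Reduction from ill-founded trees is a standard method [Ke].

## 2. Rigidity

We prove the equivalences in Theorem A. The two examples are constructed in Section 4.3. The implication (i)⇒(ii) is immediate.

**(ii)⇒(iii).** Put $F=F(\mu)$. Restriction identifies $\operatorname{Gal}(FK/F)$ with the closed subgroup $U=\operatorname{Gal}(K/F\cap K)$ of $\mathbb Z_p^\times$. Since $F\not\supset K^\Delta$, we have $U\not\subset\Delta$. So $U$ contains a nontrivial element of $1+q\mathbb Z_p\cong\mathbb Z_p$, and is therefore open.

By compactness of the support, $\widehat\mu(\xi)$ is a finite sum of ball masses times values of $\overline{\chi_\xi}$. For $u\in U$, the corresponding automorphism of $FK$ fixes the masses, so it sends $\widehat\mu(\xi)$ to $\widehat\mu(u\xi)$. The zero set of $\widehat\mu$ is thus $U$-invariant, which gives (iii).

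**(iii)⇒(i).** Translate $\Lambda$ so that $0\in\Lambda$. Since $\widehat\mu$ is continuous and $\widehat\mu(0)=1$, the set $\Lambda$ is uniformly discrete. Hence $\Lambda_N=\Lambda\cap p^{-N}\mathbb Z_p$ is finite. The orthogonal projection $P_N$ onto the span of the corresponding characters has kernel
$$D_N(x-y)=\sum_{\lambda\in\Lambda_N}\chi_\lambda(x-y).$$
Put $X=\operatorname{supp}\mu$.

*Step 1: if $x,y\in X$ are distinct, then $D_N(x-y)=0$ for all large $N$.*

Choose $e\ge1$ such that $u\Lambda$ is orthogonal for all $u\in1+p^e\mathbb Z_p$. For distinct $\lambda,\lambda'\in\Lambda$, this says that
$$\widehat\mu(\lambda-\lambda'-\xi)=0\quad\text{whenever }|\xi|\le p^{-e}|\lambda-\lambda'|.$$
Let $B$ be an $n$-ball containing $y$ but not $x$. Since $1_B(z)=p^{-n}\int_{|\xi|\le p^n}\chi_\xi(z-y)\,d\xi$, Fubini's theorem gives
$$\langle1_B\chi_{\lambda'},\chi_\lambda\rangle_\mu=0\quad\text{if }|\lambda-\lambda'|\ge p^{n+e}.$$

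Let $N\ge n+e$. As $\Lambda$ is a spectrum, multiplication by $1_B$ preserves the range of $P_N$. Being self-adjoint, it commutes with $P_N$.

Let $B_x,B_y$ be the $N$-balls containing $x,y$. Both have positive mass. The function $P_N1_{B_y}$ vanishes $\mu$-almost everywhere outside $B$. On $B_x$ it equals the constant $D_N(x-y)\mu(B_y)$. Hence $D_N(x-y)=0$.

*Step 2: branching of $\Lambda$.*

Let $I=\{v_p(x-y):x,y\in X,\ x\ne y\}$. We claim that for each $j\in I$:

> (∗) If a coset of $p^{-j-1}\mathbb Z_p$ meets $\Lambda$, then so do all $p$ cosets of $p^{-j}\mathbb Z_p$ inside it.

In a vanishing finite sum of $p$-power roots of unity, $\zeta$ and $\zeta\omega$ occur equally often whenever $\omega^p=1$. This is because a primitive $p^m$-th root of unity has minimal polynomial $\sum_{l=0}^{p-1}Y^{lp^{m-1}}$.

Take $x,y\in X$ with $v_p(x-y)=j$. The map $\xi\mapsto\chi_\xi(x-y)$ identifies $\mathbb Q_p/p^{-j}\mathbb Z_p$ with the group of $p$-power roots of unity. It sends $p^{-j-1}\mathbb Z_p$ onto the $p$-th roots of unity. Step 1 now gives (∗), once $N$ is so large that $p^{-N}\mathbb Z_p$ contains the given coset.

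*Step 3: counting.*

By (∗) and uniform discreteness, $I$ is bounded below. Put $i(N)=\#\{j\in I:j<N\}$. By (∗) and induction on $N$, each coset of $p^{-N}\mathbb Z_p$ that meets $\Lambda$ contains at least $p^{i(N)}$ points of $\Lambda$.

By the definition of $I$, the set $X$ meets at most $p^{i(N)}$ of the $N$-balls. So the level-$N$ functions form a subspace of $L^2(\mu)$ of dimension at most $p^{i(N)}$. The characters indexed by $\Lambda_N$ are orthonormal and lie in this subspace. They therefore form a basis of it, and $\#\Lambda_N=p^{i(N)}$.

For an $N$-ball $B$, Parseval's identity gives $\mu(B)=p^{i(N)}\mu(B)^2$. Thus, for every $N$, each $N$-ball has mass $0$ or $p^{-i(N)}$. This means that $\mu$ is homogeneous. ∎

**Proof of the Corollary.** Let $\mu=\sum_{i=1}^m w_i\,\mu\circ\varphi_i^{-1}$, where $\varphi_i(x)=a_ix+b_i$ and $0<|a_i|<1$. The support is compact, so all sufficiently large balls have mass $0$ or $1$. The preimage of a ball under $\varphi_i$ is a ball of larger radius. Induction on the radius gives $F(\mu)\subset\mathbb Q(w_1,\dots,w_m)$.

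A subfield of a finitely generated field is finitely generated, whereas $\mathbb Q_\infty$ is an infinite algebraic extension of $\mathbb Q$. So (ii) holds, and $\mu$ is homogeneous if it is spectral. The converse is the known result quoted in Section 1. ∎

## 3. A greedy lemma

The constructions add one character at a time. At each step we change the measure so that the new character correlates with the current approximation error.

Let $E$ be a finite orthogonal set for $\mu$, and let $g$ be a character, called the *target*. Define the *residual* $f$ and the *error* $a$ by
$$f=g-\sum_{\lambda\in E}\langle g,\chi_\lambda\rangle_\mu\,\chi_\lambda,\qquad 
a=\int|f|^2d\mu=1-\sum_{\lambda\in E}|\langle g,\chi_\lambda\rangle_\mu|^2. \tag{2}$$
Let $V$ be the space of trigonometric polynomials spanned by $g$ and the $\chi_\lambda$, $\lambda\in E$.

For $\varepsilon>0$, an *$\varepsilon$-step* replaces $(\mu,E)$ by a pair $(\mu',E\cup\{\lambda\})$ such that
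$$\langle\phi,\psi\rangle_{\mu'}=\langle\phi,\psi\rangle_\mu,\qquad
\langle\chi_\lambda,\phi\rangle_{\mu'}=\varepsilon\langle f,\phi\rangle_\mu
\qquad(\phi,\psi\in V). \tag{3}$$
Since $f$ is orthogonal to the old characters, $E\cup\{\lambda\}$ is orthogonal for $\mu'$. Also $\langle g,\chi_\lambda\rangle_{\mu'}=\varepsilon a$. The new residual and error are therefore
$$f'=f-\varepsilon a\chi_\lambda,\qquad a'=a-\varepsilon^2a^2. \tag{4}$$

**Lemma 1.** *Let $f_0$ be the initial residual. Fix $0<c\le1$ and $M_0\ge\max(1,\sup|f_0|)$, and define*
$$\varepsilon_j=c/M_j,\qquad M_{j+1}=M_j+\varepsilon_j.$$
*Let $f_j,a_j$ be the residual and error after steps of sizes $\varepsilon_0,\dots,\varepsilon_{j-1}$. Then $\varepsilon_j\sup|f_j|\le c$. If the steps continue indefinitely, then $a_j\to0$.*

*Proof.* Since $0\le a_j\le1$, equation (4) gives $\sup|f_j|\le M_j$ by induction. Next, $M_{j+1}^2\le M_j^2+3$, so $\sum_j\varepsilon_j^2=\infty$. By (4), the sequence $a_j$ is nonincreasing and $\sum_j\varepsilon_j^2a_j^2\le1$. Its limit must be $0$. ∎

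## 4. Constructions on $\mathbb Q_p$

### 4.1. Three moves

A *state of level $n$* consists of a measure $\mu_n$ whose Haar density has level $n$, together with a finite orthogonal set $E\subset p^{-n}\mathbb Z_p$. We use three moves.

**Free move, to level $n+1$.** Distribute the mass of each $n$-ball among its children in arbitrary proportions. Keep $E$.

**Haar move, to level $n+1$.** Keep the measure and replace $E$ by $E+p^{-n-1}\{0,\dots,p-1\}$. Each difference in the new set is an old difference or has absolute value $p^{n+1}$. So the new set is orthogonal. The added characters are orthogonal to all level-$n$ functions.

Neither move changes the residual or the error of a level-$n$ target.

**Greedy move, to level $n+r$.** Take $\lambda$ with $|\lambda|=p^{n+r}$. Take a level-$n$ function $h$ with $|h|\le1/4$ that is orthogonal to the characters indexed by $E$. Add $\lambda$ to $E$ and multiply the measure by
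$$\kappa=1+\bar h\chi_\lambda+h\overline{\chi_\lambda},\qquad \tfrac12\le\kappa\le\tfrac32.$$
Both $|\lambda|$ and $|2\lambda|$ exceed $p^n$. Hence, on every $n$-ball,
$$\text{the mean of }\kappa\text{ is }1,\qquad\text{and the mean of }\kappa\chi_\lambda\text{ is }h. \tag{5}$$
So we obtain a state of level $n+r$. If $h=\varepsilon f$, where $f$ is the residual of a level-$n$ target, then (5) gives (3), and the move is an $\varepsilon$-step.

A move from level $n$ preserves the masses of all $n$-balls. An infinite sequence of moves thus assigns consistent masses to all balls and defines a measure $\mu$. The union $\Lambda$ of the sets $E$ is orthogonal for $\mu$.

**Proposition 2.** *Prescribe an initial state and a sequence of moves containing infinitely many greedy moves, leaving only the functions $h$ unspecified. These functions can be chosen so that $\Lambda$ is a spectrum of $\mu$.*

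*Proof.* Let $g_1,g_2,\dots$ list the characters $\chi_\xi$ with $\xi\in\mathbb Q$, each infinitely often. We proceed in phases.

In phase $m$, use $h=0$ until the current level $n$ is so large that $g_m$ has level $n$. From then on, take $g_m$ as the target. In successive greedy moves use $h=\varepsilon_jf_j$, as in Lemma 1 with $c=1/4$. The intervening moves do not affect the recursion (4). End the phase at the first of these greedy moves after which the error is less than $1/m$. By Lemma 1, each phase ends.

The residual at the end of a phase has the current level, so its norm never changes afterwards. Therefore each $\chi_\xi$, $\xi\in\mathbb Q$, lies in the closed span of $(\chi_\lambda)_{\lambda\in\Lambda}$ in $L^2(\mu)$.

If $\phi\in L^2(\mu)$ is orthogonal to this span, the Fourier transform of $\phi\,d\mu$ is continuous and vanishes on the dense set $\mathbb Q$. Hence $\phi=0$. ∎

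### 4.2. Proof of Theorem B

Each construction starts with $E=\{0\}$ and applies Proposition 2.

**(1)** Start at level $n$ with the masses $\nu(B)$. For $j=1,2,\dots$, write $|\lambda_j|=p^{N_j}$. Make free moves with equal splitting until level $N_j-r$, and then make a greedy move with frequency $\lambda_j$. The growth assumptions ensure that this is possible. Letting $n\to\infty$ proves weak density.

**(2)** Start at level $0$ with Haar measure on $\mathbb Z_p$. Begin a greedy move at each level $j^2$, $j\ge2$. Partition the levels not used by these moves into three sets of densities $t$, $s-t$ and $1-s$. On these sets use, respectively,

- Haar moves;
- free moves with equal splitting;
- free moves that give all the mass to one child.

Since $1/2\le\kappa\le3/2$, every $n$-ball of positive mass has mass $p^{-sn+o(n)}$, uniformly in the ball. The local, Hausdorff and entropy dimensions are therefore all $s$.

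Let $E_n$ be the orthogonal set at level $n$, and let $H(n)=tn+o(n)$ be the number of Haar moves made so far. Then
$$p^{H(n)}\le\#E_n\le(n+1)p^{H(n)}.$$
A later move, from a level $n'\ge n$, adds nothing, or one point, or translates of the current set. Each added piece lies in its own previously empty coset of $p^{-n'}\mathbb Z_p$. By induction,
$$\sup_\xi\#\big(\Lambda\cap(\xi+p^{-n}\mathbb Z_p)\big)=\#E_n.$$
The levels reached have gaps at most $2$, so $\dim_B\Lambda=t$.

**(3)** Start with mass $1/2$ on each of two $1$-balls, and schedule greedy moves as in (2). At all other levels make free moves. Split equally inside the first ball, and give all the mass to one child inside the second. The positive masses of $n$-balls are uniformly $p^{-n+o(n)}$ in the first ball and $p^{-o(n)}$ in the second. The assertions follow. ∎

### 4.3. The examples in Theorem A

Both examples use only greedy moves. We modify the factor $\kappa$, keeping it positive, of level $n+r$, and of mean $1$ on each $n$-ball, and keeping (3). The proof of Proposition 2 then applies unchanged. Moves with $h=0$ still use $\kappa=1$.

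**Support $\mathbb Z_p$ and $F(\mu)=\mathbb Q_\infty$.** Give the children of $\mathbb Z_p$ positive rational masses that sum to $1$ and are not all equal. This already prevents homogeneity.

Suppose the current masses lie in $\mathbb Q_\infty$. Then the residual $f$ is a trigonometric polynomial with coefficients in $K$. For rational $\varepsilon$, use
$$\kappa=1+\varepsilon\sum_{u\in\Delta}\sigma_u(\bar f)\,\chi_{u\lambda}
=1+\varepsilon\operatorname{Tr}_{K/\mathbb Q_\infty}(\bar f\chi_\lambda),$$
where the automorphisms act on values. Thus $\kappa$ takes values in $\mathbb Q_\infty$, and so do the new masses.

For $u\in\Delta\setminus\{-1\}$ we have $|(u+1)\lambda|>p^n$. Indeed, $u+1$ is a unit if $p$ is odd, and equals $2$ if $p=2$. Since $\sigma_{-1}(\bar f)=f$, equation (5) holds with $h=\varepsilon f$.

It remains to ensure positivity. Each $\sigma_u$, $u\in\Delta$, fixes the masses and commutes with complex conjugation. Both expressions for $a$ in (2) are finite sums. Applying $\sigma_u$ to them gives $0\le\sigma_u(a)\le1$.

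In Lemma 1, take $c=1/(2\#\Delta)$ and a rational $M_0\ge1$ that bounds $|\sigma_u(f_0)|$ for all $u\in\Delta$. Every $\varepsilon_j$ is then rational. Applying $\sigma_u$ to (4) gives $\sup|\sigma_u(f_j)|\le M_j$ by induction. Hence $1/2\le\kappa\le3/2$.

The resulting spectral measure has support $\mathbb Z_p$ and satisfies $F(\mu)\subset\mathbb Q_\infty$. Equality follows from (ii)⇒(i).

**Support $\mathbb Q_p$ and $F(\mu)=\mathbb Q$.** Start with positive rational masses on all $0$-balls. At each greedy move we replace the factor $\kappa$ of Section 4.1 by a rational-valued one.

For a family $\mathcal B$ of $n$-balls, let $W(\mathcal B)$ be the space of real level-$(n+r)$ functions that are supported on finitely many members of $\mathcal B$ and have mean zero on each. Choose a basis $\phi_1,\dots,\phi_d$ of $V$, and put
$$L(v)=\Big(\int v\,\chi_\lambda\overline{\phi_i}\,d\mu_n\Big)_{i=1}^d\in\mathbb C^d.$$

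We claim that $L(W(\mathcal B))=\mathbb C^d$ whenever $\mathcal B$ contains all but finitely many $n$-balls. Otherwise there is a nonzero $\phi\in V$ such that $\psi=\operatorname{Re}(\chi_\lambda\bar\phi)$ is orthogonal to $W(\mathcal B)$. For $B\in\mathcal B$ we have $\psi1_B\in W(\mathcal B)$, so $\psi=0$ on $B$. The mean of $\psi^2$ on $B$ is $|\phi|^2/2$, so $\phi$ has compact support. But a nonzero trigonometric polynomial has the same positive Haar mean square on all sufficiently large balls. This contradiction proves the claim.

We can therefore partition the $n$-balls into finite families $\mathcal B_1,\mathcal B_2,\dots$ such that $L$ maps each $W(\mathcal B_i)$ onto $\mathbb C^d$. Put $v_1'=0$. Recursively choose $v_i\in W(\mathcal B_i)$ and $v_{i+1}'\in W(\mathcal B_{i+1})$ so that
$$\kappa+v_i'+v_i\ \text{ is rational on }\bigcup\mathcal B_i,\qquad L(v_{i+1}')=-L(v_i).$$
By density of the rationals, $v_i$ can be arbitrarily small. Using a linear right inverse of $L$ on $W(\mathcal B_{i+1})$, we can ensure that $|v_i|$ and $|v_{i+1}'|$ are both at most $1/8$.

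The function $\kappa'=\kappa+\sum_i(v_i+v_{i+1}')$ is rational-valued, is at least $1/4$, and has mean $1$ on each $n$-ball. Dominated convergence gives $L(\kappa'-\kappa)=0$, so (3) still holds. In the resulting spectral measure, every ball of $\mathbb Q_p$ has positive rational mass. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

A *tree* is a subset of $\mathbb N^{<\mathbb N}$ closed under initial segments. In the space of trees, with the product topology, those having an infinite branch form a complete analytic set [Ke, Theorem 27.1]. We show that spectrality is analytic. We then construct a continuous map $T\mapsto\mu_T$ such that $\mu_T$ is spectral exactly when $T$ has an infinite branch.

### 5.1. Analyticity and reductions

Fix a countable dense subset of $C_0(G)$. It is dense in $L^2(\mu)$ for every $\mu$. For bounded continuous $\phi$, the map $(\mu,\xi)\mapsto\int\phi\overline{\chi_\xi}\,d\mu$ is continuous on the Polish space $P(G)\times\widehat G$.

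For $1\le N\le\infty$, consider the pairs $(\mu,(\xi_i)_{0\le i<N})$ for which the characters are orthonormal and Parseval's identity holds on the fixed countable set. These pairs form a Borel set. The union of the projections of these sets is the set of spectral measures, which is therefore analytic.

Every character of a closed subgroup extends to $G$. So a measure on such a subgroup is spectral there if and only if it is spectral on $G$. Moreover, $G$ has an open subgroup $\mathbb R^d\times C$ with $C$ compact. (See [Ru, Chapter 2] for both facts.) It thus suffices to treat $\mathbb R$ and infinite compact metrizable groups $C$.

Let $\Gamma=\widehat C$, a countably infinite group. If $2\Gamma$ is finite, replace $C$ by the annihilator of $2\Gamma$, whose dual $\Gamma/2\Gamma$ is infinite. There remain two compact cases:

- **(a)** $2\Gamma$ is infinite.
- **(b)** $2\Gamma=0$, so all characters are real.

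Finally, replace $T$ by $T\cup T_0$, where $T_0$ is a fixed tree with arbitrarily long nodes and no infinite branch. This operation is continuous and does not change whether there is an infinite branch. We may thus assume that $T$ has arbitrarily long nodes.

### 5.2. The construction on $C$

Enumerate $\mathbb N^{<\mathbb N}$ as $\tau_1,\tau_2,\dots$, with each node appearing after its ancestors. Let $\gamma_1,\gamma_2,\dots$ list $\Gamma$, each element infinitely often.

At every moment we have the following data:

- a strictly positive trigonometric polynomial $w$ with $\widehat w(0)=1$, the current density with respect to normalized Haar measure;
- a finite symmetric set $S\subset\Gamma$ containing $0$, on which $\widehat w$ will never change again;
- a finite list $\lambda_1,\dots,\lambda_\ell\in\Gamma$, each *owned* by a node of $T$.

Call two nodes *comparable* if one is an initial segment of the other, allowing equality. Put
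$$Z=\{\lambda_i-\lambda_j:\ i\ne j,\ \text{the owners of }\lambda_i,\lambda_j\text{ are comparable}\}.$$
We maintain two properties:

- **(I)** $\{\gamma\in S:\widehat w(\gamma)=0\}=Z$.
- **(II)** If $\sum_i m_i\lambda_i=0$ with integers $|m_i|\le2$, then every $m_i$ is even.

Initially $w=1$, $S=\{0\}$, and the list is empty. Stage $k$ has two parts.

**Approximation.** Skip this part if $\tau_k\notin T$. Otherwise let $m-1$ be the length of $\tau_k$. Let $E$ be the set of frequencies owned by $\tau_k$ and its ancestors. It is orthogonal by (I). Take the target $\chi_{\gamma_m}$, with residual $f$, and use the step sizes of Lemma 1 with $c=1/4$.

A step adds a frequency $\lambda$, owned by $\tau_k$, and replaces $w$ by
$$w'=\begin{cases}
w\,(1+\varepsilon\bar f\chi_\lambda+\varepsilon f\overline{\chi_\lambda})&\text{in case (a)},\\
w\,(1+\varepsilon f\chi_\lambda)&\text{in case (b)}.
\end{cases}$$
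In case (b), $f$ is real. In both cases $w'>0$.

Given any finite symmetric $A\subset\Gamma$, we can choose $\lambda\notin A$, with $2\lambda\notin A$ as well in case (a). Since $w$, $f$ and the elements of $V$ are trigonometric polynomials, a sufficiently large $A$ ensures that $\widehat{w'}=\widehat w$ on $S$ and that inner products on $V$ are unchanged.

In case (a), for $\phi\in V$,
$$\int\chi_\lambda\bar\phi\,w'=\int\chi_\lambda\bar\phi\,w+\varepsilon\int\chi_{2\lambda}\bar f\bar\phi\,w+\varepsilon\int f\bar\phi\,w.$$
The first two terms on the right vanish when $A$ is large enough. In case (b) the same formula holds without the middle term. Thus (3) holds.

Also include in $A$ all sums $\sum_{i\le\ell}m_i\lambda_i$ with $|m_i|\le2$. This preserves (II). No proper descendant of $\tau_k$ owns a frequency yet, so the new elements of $Z$ are $\pm(\lambda-\lambda')$ with $\lambda'\in E$. They are zeros of $\widehat{w'}$. Add them to $S$, which preserves (I), and add $\lambda$ to $E$.

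Make at least one step, and continue until the error is less than $1/m$. By Lemma 1 this takes finitely many steps.

**Removal of unwanted zeros.** Choose a finite symmetric $S'\supset S$ containing $\gamma_k$. If $\tau_k\in T$, require also that $S'\supset E-\gamma_m$. Add to $w$ the real function
$$\eta\sum_{\gamma\in S'\setminus S}\chi_\gamma.$$
For small $\eta>0$, the density stays positive and $\widehat w$ has no zero on $S'\setminus S$. If $\tau_k\in T$, we also take $\eta$ so small that the error stays below $1/m$.

Now replace $S$ by $S'$. Property (I) holds. By (2), the error of the target $\chi_{\gamma_m}$ with respect to this set $E$ never changes again.

**The limit.** Fix all choices at stage $k$ as functions of $T\cap\{\tau_1,\dots,\tau_k\}$, and let $w_k$ be the density after that stage. Each Fourier coefficient is eventually constant, so $w_k\,dx$ converges weakly to a measure $\mu_T$. The coefficient $\widehat{\mu_T}(\gamma_k)$ depends only on $T\cap\{\tau_1,\dots,\tau_k\}$. Hence $T\mapsto\mu_T$ is continuous. By (I), the zero set of $\widehat{\mu_T}$ is exactly the set $Z$ formed from the full list of frequencies.

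### 5.3. Spectra and branches

Suppose $T$ has an infinite branch. The frequencies owned by its nodes form an orthogonal set. For every $m$, the squared distance from $\chi_{\gamma_m}$ to the span of their characters is less than $1/m$. Each character occurs infinitely often as a target, so this set is a spectrum.

Conversely, suppose $\mu_T$ is spectral. Since $T$ has arbitrarily long nodes, there are arbitrarily large orthogonal sets. So a spectrum is an infinite set $\{\xi_0,\xi_1,\dots\}$. All its nonzero differences lie in $Z$. For $n\ge1$ write
$$\xi_n-\xi_0=\lambda_{i_n}-\lambda_{j_n},\qquad i_n\ne j_n.$$

Every pair $\{i_n,j_n\}$ meets $\{i_1,j_1\}$. Otherwise, writing $\xi_n-\xi_1=\lambda_i-\lambda_j$ with $i\ne j$ would give
$$\lambda_{i_n}-\lambda_{j_n}-\lambda_{i_1}+\lambda_{j_1}-\lambda_i+\lambda_j=0.$$
After collecting terms, all coefficients have absolute value at most $2$ and at least two are odd. This contradicts (II).

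Thus $i_n$ or $j_n$ is constant on an infinite set of indices. By symmetry, assume that $j_n$ is. On this set the $i_n$ are distinct, and for $n\ne n'$,
$$\lambda_{i_n}-\lambda_{i_{n'}}=\xi_n-\xi_{n'}\in Z.$$
By (II), a difference $\lambda_i-\lambda_j$ with $i\ne j$ determines the pair $\{i,j\}$. Hence the owners of these infinitely many $\lambda_{i_n}$ are pairwise comparable. Each node owns finitely many frequencies, so $T$ has an infinite branch. This proves the compact cases.

### 5.4. The real line

Run the construction for $C=\mathbb R/\mathbb Z$ and $\Gamma=\mathbb Z$, and regard each $w$ as a density on $[0,1]$. We must also exclude non-integer zeros. For $\xi\in\mathbb R\setminus\mathbb Z$,
$$\int_0^1w(x)e^{-2\pi i\xi x}dx=\frac{1-e^{-2\pi i\xi}}{2\pi i}\,R_w(\xi),
\qquad R_w(\xi)=\sum_{n:\,\widehat w(n)\ne0}\frac{\widehat w(n)}{\xi-n}. \tag{6}$$

At stage $k$, require that $S'\supset[-k,k]\cap\mathbb Z$. At the end of the stage, choose an integer $b>k$ outside $S$, and add $z\chi_b+\bar z\chi_{-b}$ to $w$, for a small $z\in\mathbb C$ to be specified. This leaves $\widehat w$ unchanged on $S$, and it adds to $R_w$ the function
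$$\frac{z}{\xi-b}+\frac{\bar z}{\xi+b}=\frac{2\xi\operatorname{Re}z+2ib\operatorname{Im}z}{\xi^2-b^2}.$$

The point $0$ is a pole of $R_w$. So for each $\xi\in[-k,k]$ that is not a pole, exactly one $z$ produces a zero at $\xi$, and this $z$ depends smoothly on $\xi$. These values form a set of planar measure zero. Choose $z$ outside this set, and small enough to keep the density positive.

The rational function $R_{w_k}$ now has no zero in $[-k,k]$. Hence $|R_{w_k}|\ge\delta_k$ there, for some $0<\delta_k\le1/k$.

We require that the $j$-th subsequent modification of $w$, for $j\ge1$, change $R_w$ by at most $2^{-j-1}\delta_k$ on $[-k,k]$. Each modification is subject to finitely many such requirements, and all can be met:

- For the additive modifications, take $\eta$ or $z$ small. The added frequencies lie outside $[-k,k]$.
- For an approximation step, take $|\lambda|$ large. Here $w'-w=\varepsilon(w\bar f\chi_\lambda+wf\overline{\chi_\lambda})$ with $w,f,\varepsilon$ fixed, so $R_{w'}-R_w\to0$ uniformly on bounded intervals as $|\lambda|\to\infty$.

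By (6), for $l\ge k$ the Fourier transforms of $w_l1_{[0,1]}dx$ and $w_k1_{[0,1]}dx$ differ by at most $1/k$ on $[-k,k]$. By Lévy's continuity theorem, these measures converge weakly to a measure $\widetilde\mu_T$ on $[0,1]$, and $T\mapsto\widetilde\mu_T$ is continuous.

Moreover, $|R_{w_l}|\ge\delta_k/2$ on $[-k,k]$ for all $l\ge k$. So the Fourier transform of $\widetilde\mu_T$ has no non-integer zero. The image of $\widetilde\mu_T$ in $\mathbb R/\mathbb Z$ is $\mu_T$, so the real zero set is exactly $Z$.

If $\widetilde\mu_T$ is spectral, the argument of Section 5.3 gives an infinite branch.

Conversely, an infinite branch gives an infinite spectrum $\Lambda\subset\mathbb Z$ for $\mu_T$. Bessel's inequality for the indicator of a point shows that $\mu_T$ has no atoms. The quotient map $[0,1]\to\mathbb R/\mathbb Z$ therefore identifies $L^2(\widetilde\mu_T)$ with $L^2(\mu_T)$, and $\Lambda$ is a spectrum of $\widetilde\mu_T$. This completes the proof of Theorem C. ∎
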